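\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\nerve}{\mathcal N}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Lexicographic minima and convex union representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Jeffs and Novik: if finitely many convex open sets have a convex union, then their nerve collapses onto the nerve of their intersections with any halfspace. We assign to each face of the nerve a lexicographically least point, and pair the face with the one obtained by adding or removing a set that covers this point. The pairs, listed in decreasing order, are the required elementary collapses. The proof uses no homology, approximation, or general position. We also derive the extension to arbitrary convex sets, the existence of collapsible complexes that are not convex union representable, and the collapsibility of Alexander duals.
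\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this note is to give an elementary proof of the central theorem on convex union representable complexes. These are the nerves of finite families of convex open sets in $\R^d$ that have a convex union. They occur as links of missing codewords in convex neural codes, so any restriction on them is an obstruction to convexity of a code.

Chen, Frick, and Shiu \cite[Lemma 5.9]{CFS} adapted the sweeping argument of Wegner \cite{Wegner} to show that these complexes are collapsible. Attali, Lieutier, and Salinas \cite{ALS} proved collapsibility for compact convex sets with convex union by sweeping with a growing sphere. Jeffs and Novik \cite[Theorem 3.1]{JN} established a stronger, relative statement: the nerve collapses onto the nerve of the part of the family that lies in any given halfspace. This is the source of the necessary conditions in \cite{JN}, and of the examples there showing that a collapsible complex need not be convex union representable.

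The proof in \cite{JN} is an induction on the number of faces. At each step the sets are approximated by polytopes with the help of a fine lattice, and the halfspace is moved into general position. A free face is then found using the nerve lemma and a Mayer--Vietoris sequence, and some of the sets are thickened so that the collapse is realized geometrically.

The proof below leaves the sets as they are and produces all the collapses at once. After restricting to a suitable compact set, each face has a lexicographically least point. This point lies in some member $U_j$ of the family. Since $U_j$ is open, adding or removing $j$ changes nothing near the point, and by convexity the point remains least. This pairs up the faces that have to be removed. We obtain the following results of \cite{JN}.

\begin{itemize}
\item The halfspace theorem holds, for open and closed halfspaces alike, and for any convex set covered by the family; see Theorem \ref{thm:halfspace}.
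\item The halfspace can be replaced by any convex set. One application of the theorem suffices for this; see Corollary \ref{cor:convex}.
\item In each dimension $d\geq 2$, convex union representability fails for some shellable collapsible complex and for some non-evasive complex; see Corollary \ref{cor:examples}.
\item Convex union representable complexes have collapsible Alexander duals; see Theorem \ref{thm:dual}.
\end{itemize}

The ingredients of the argument have precedents. Lexicographic minima of intersections are a standard way to carry out Wegner's sweep; see \cite[Section 8.1]{Matousek}. Reading off collapses from the optimal point of a convex problem attached to each face is an idea found in the work of Attali and Lieutier \cite{AL} and of Bauer and Edelsbrunner \cite{BE} on \v{C}ech complexes, and in the gradient matchings of Adiprasito and Benedetti \cite{AB}. The sweeps in \cite{CFS}, \cite{JN}, and \cite{ALS} are the closest earlier work. Our pairing is an acyclic matching in the sense of discrete Morse theory \cite{Forman}, although we need no result from that theory. The contribution of this note is the proof: the covering hypothesis itself supplies the partner of every face, in any position of the sets.

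Section \ref{sec:prelim} fixes notation. In Section \ref{sec:consequences} we state the theorem and derive the counterexamples from it, and in Section \ref{sec:proof} we prove it. Section \ref{sec:dual} treats Alexander duality, and Section \ref{sec:conclusion} contains two closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
A \emph{simplicial complex} on $[n]=\{1,\ldots,n\}$ is a family $\Delta$ of subsets of $[n]$, called \emph{faces}, that contains all subsets of its members. As in \cite{JN}, we allow the \emph{void} complex, which has no faces; in every other complex the empty set is a face. The \emph{star} of a face $\sigma$ is $\St(\sigma)=\{\tau \mid \tau\cup\sigma\in\Delta\}$. For complexes $\Gamma\subseteq\Delta$, the symbol $\Delta\setminus\Gamma$ denotes the set of faces of $\Delta$ that are not in $\Gamma$.

A face $\tau$ is \emph{free} if exactly one face strictly contains it. Removing these two faces is an \emph{elementary collapse}. We say that $\Delta$ \emph{collapses onto} $\Gamma$ if a sequence of elementary collapses leads from $\Delta$ to $\Gamma$, and that $\Delta$ is \emph{collapsible} if it collapses onto the void complex. Each of our elementary collapses is also one in the sense of \cite{JN}, where larger steps are permitted.

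\subsection{Nerves and representability}
Given $U_1,\ldots,U_n\subseteq\R^d$, put $U_\sigma=\bigcap_{i\in\sigma}U_i$, with $U_\emptyset=\R^d$. For $X\subseteq\bigcup_i U_i$, write
\[
\nerve(X)=\{\sigma\subseteq[n]\mid U_\sigma\cap X\neq\emptyset\}.
\]
This is the \emph{nerve} of the family $\{U_i\cap X\}_{i=1}^n$. It is void exactly when $X$ is empty.

\begin{definition}[\cite{JN}]
A complex $\Delta$ is \emph{convex union representable} if $\Delta=\nerve(U)$ for some convex open sets $U_1,\ldots,U_n\subseteq\R^d$ whose union $U$ is convex. Such a family is a \emph{convex union representation} of $\Delta$.
\end{definition}

\subsection{Lexicographic order and segments}
For $x,y\in\R^d$, write $x\prec y$, and say that $x$ \emph{precedes} $y$, if the first nonzero coordinate of $y-x$ is positive. This is a total order. We use three elementary facts.
\begin{itemize}
\item[(a)] A nonempty compact set has a least point. (Minimize the first coordinate, then the second, and so on.)
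\item[(b)] If $y\prec x$, then $x+t(y-x)\prec x$ for all $t>0$.
\item[(c)] If $W$ is convex and open, $x\in\overline W$, and $p\in W$, then $x+t(p-x)\in W$ for $0<t\leq1$.
\end{itemize}

\section{The halfspace theorem and its consequences}\label{sec:consequences}

Here is the main result. Its proof is given in Section \ref{sec:proof}.

\begin{theorem}\label{thm:halfspace}
Let $U_1,\ldots,U_n\subseteq\R^d$ be convex open sets, let $D\subseteq\bigcup_i U_i$ be convex, and let $H$ be an open or closed halfspace. Then $\nerve(D)$ collapses onto $\nerve(D\cap H)$.
\end{theorem}

For a convex union representation and $D=\bigcup_i U_i$, this is precisely \cite[Theorem 3.1]{JN}. Allowing other sets $D$ costs nothing in the proof, and it makes the passage to arbitrary convex sets \cite[Corollary 3.2]{JN} immediate.

\begin{corollary}\label{cor:convex}
Let $U_1,\ldots,U_n\subseteq\R^d$ be convex open sets, and let $C\subseteq D$ be convex subsets of their union. Then $\nerve(D)$ collapses onto $\nerve(C)$. In particular, $\nerve(D)$ is collapsible.
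\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:halfspace} in $\R\times\R^d$ to the sets $\R\times U_i$, the convex set
\[
D'=\big(\{0\}\times C\big)\cup\big((0,\infty)\times D\big),
\]
and the halfspace $H=(-\infty,0]\times\R^d$. The projections of $D'$ and $D'\cap H$ to $\R^d$ are $D$ and $C$, so the two nerves are $\nerve(D)$ and $\nerve(C)$. For the last assertion take $C=\emptyset$.
\end{proof}

The remaining deductions in this section follow \cite[Section 3]{JN}.

\begin{corollary}\label{cor:star}
A convex union representable complex $\Delta$ collapses onto the star of each of its faces. Moreover, for every vertex $v$, some free face of $\Delta$ does not contain $v$.
\end{corollary}
\begin{proof}
Take a convex union representation with union $U$. For a face $\sigma$ we have $\nerve(U\cap U_\sigma)=\St(\sigma)$, so Corollary \ref{cor:convex} gives the first claim. If $\Delta\neq\St(\{v\})$, then the first step of a collapse onto $\St(\{v\})$ uses a free face outside this star, and such a face avoids $v$. If $\Delta=\St(\{v\})$, then $\sigma\setminus\{v\}$ is free for every maximal face $\sigma$.
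\end{proof}

Adiprasito, Benedetti, and Lutz \cite[Theorems 2.3 and 2.5]{ABL} proved that for every $d\geq2$ there are
\begin{itemize}
\item a shellable and collapsible $d$-dimensional complex $\Sigma_d$ with exactly one free face, and
\item a non-evasive $d$-dimensional complex $E_d$ with exactly two free faces, which have a vertex in common.
\end{itemize}
In both cases some vertex lies in all free faces, so Corollary \ref{cor:star} yields the following.

\begin{corollary}\label{cor:examples}
For $d\geq 2$, neither $\Sigma_d$ nor $E_d$ is convex union representable. Thus convex union representability is not implied by collapsibility together with shellability, nor by non-evasiveness.
\end{corollary}

\begin{example}
The smallest of these complexes can be checked by hand. After relabeling, the maximal faces of $\Sigma_2$ are
\[
123,\ 135,\ 145,\ 146,\ 147,\ 167,\ 237,\ 245,\ 246,\ 247,\ 256,\ 357,\ 567.
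\]
Its only free face is $12$. Collapsing the edges $12$, $13$, $23$, $35$, $15$, $45$, $25$, $26$, $46$, $16$, $17$, $47$, $56$ in this order leaves the tree with edges $14$, $24$, $27$, $37$, $57$, $67$. Hence $\Sigma_2$ is collapsible.
\end{example}

\section{Proof of Theorem \ref{thm:halfspace}}\label{sec:proof}

Write $\Delta=\nerve(D)$ and $\Gamma=\nerve(D\cap H)$. Choose affine coordinates in which $H$ is given by $x_1<0$ or by $x_1\leq0$. Then every point that precedes a point of $H$ is itself in $H$.

For each $\sigma\in\Delta$ pick $p_\sigma\in U_\sigma\cap D$, taking it in $H$ when $\sigma\in\Gamma$. Let $K\subseteq D$ be the convex hull of these finitely many points. For $\sigma\subseteq[n]$, the closure
\[
F_\sigma=\overline{U_\sigma\cap K}
\]
is a compact convex subset of $K$, and it is nonempty exactly when $\sigma\in\Delta$. In that case we denote its least point by $m(\sigma)$ and call it the \emph{least point of $\sigma$}. Note that $\tau\subseteq\sigma$ implies $m(\tau)\preceq m(\sigma)$.

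\begin{lemma}\label{lem:toggle}
Let $x\in U_j$, and let $\sigma=\tau\cup\{j\}$ with $j\notin\tau$. If one of $\tau$ and $\sigma$ is a face of $\Delta$ with least point $x$, then so is the other. In that case $\tau\in\Gamma$ if and only if $\sigma\in\Gamma$.
\end{lemma}
\begin{proof}
Since $U_j$ is open,
\[
F_\tau\cap U_j\subseteq F_\sigma\subseteq F_\tau .
\]
If $m(\tau)=x$, these inclusions show that $x$ belongs to $F_\sigma$ and is its least point. Conversely, let $m(\sigma)=x$, and suppose that some $y\in F_\tau$ precedes $x$. For small $t>0$ the point $x+t(y-x)$ lies in $F_\tau\cap U_j\subseteq F_\sigma$, and by (b) it precedes $x$. This is impossible, so $m(\tau)=x$.

Clearly $\sigma\in\Gamma$ implies $\tau\in\Gamma$. If $\tau\in\Gamma$, then $x\preceq p_\tau\in H$, so the segment from $x$ to $p_\tau$ lies in $K\cap H$. For small $t>0$ the point $x+t(p_\tau-x)$ of this segment is in $U_j$, and by (c) it is in $U_\tau$. Hence $\sigma\in\Gamma$.
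\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:halfspace}]
The sets $U_i$ cover $K$, so for each $x\in K$ we may fix an index $j(x)$ with $x\in U_{j(x)}$. Define the \emph{partner} of a face $\rho\in\Delta\setminus\Gamma$ by adding $j(m(\rho))$ to $\rho$ if it is absent and removing it if it is present. By Lemma \ref{lem:toggle}, the partner lies in $\Delta\setminus\Gamma$ and has the same least point, so its own partner is $\rho$. Thus $\Delta\setminus\Gamma$ is partitioned into pairs
\[
\big(\tau,\ \tau\cup\{j\}\big),\qquad j=j(m(\tau))\notin\tau .
\]
Remove these pairs in decreasing order of $m(\tau)$, and remove pairs with the same least point in decreasing order of $|\tau|$.

We claim that each removal is an elementary collapse. Consider a pair $(\tau,\tau\cup\{j\})$ and a face $\rho\supsetneq\tau$ of $\Delta$ other than $\tau\cup\{j\}$. Then $\rho\notin\Gamma$ and $m(\rho)\succeq m(\tau)$. If $m(\rho)=m(\tau)$, then the smaller member of the pair containing $\rho$ is $\rho\setminus\{j\}$, which strictly contains $\tau$. So, whether or not equality holds, $\rho$ is removed before $\tau$. Therefore $\tau$ is free when its turn comes, and $\Delta$ collapses onto $\Gamma$.
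\end{proof}

\section{Alexander duals}\label{sec:dual}

The \emph{Alexander dual} of a complex $\Delta$ on $[n]$ is $\Delta^*=\{\sigma\subseteq[n]\mid[n]\setminus\sigma\notin\Delta\}$. The next result is \cite[Theorem 6.3]{JN}. As there, we add a dimension and collapse the full simplex onto $\Delta$. Since Theorem \ref{thm:halfspace} applies to sets $D$ that are not open, we can do so without first shrinking the representation.

\begin{theorem}\label{thm:dual}
If $\Delta$ is convex union representable and has vertex set $[n]$, where $n\geq1$, then $\Delta^*$ is collapsible.
\end{theorem}
\begin{proof}
Take a convex union representation $U_1,\ldots,U_n$ with union $U$, choose $a_i\in U_i$, and form the open convex cones
\[
V_i=\big\{(t,x)\in\R\times\R^d \mid t>0,\ x\in a_i+t(U_i-a_i)\big\}.
\]
The slice of $V_i$ at $t=1$ is $U_i$. As $t$ grows, the slices increase and exhaust $\R^d$. So the $V_i$ cover $D=[1,\infty)\times U$, and their nerve on $D$ is $2^{[n]}$. Their nerve on the part of $D$ where $t\leq1$ is $\Delta$. By Theorem \ref{thm:halfspace}, $2^{[n]}$ collapses onto $\Delta$.

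It remains to recall that duality reverses collapses \cite{KSS}. Indeed, a complex $\Lambda'\subseteq\Lambda$ arises from $\Lambda$ by an elementary collapse exactly when $\Lambda\setminus\Lambda'$ consists of two nested faces. The complements of these faces are then the two members of $(\Lambda')^*\setminus\Lambda^*$. Hence $\Delta^*$ collapses onto $(2^{[n]})^*$, which is void.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\begin{remark}
Corollary \ref{cor:convex} also holds for closed convex sets $U_i$. To see this, choose a point in each nonempty $U_\sigma\cap C$ and in each nonempty $U_\sigma\cap D$. Replace $C$ by the convex hull of the points of the first kind, and $D$ by the convex hull of all the points. The nerves are unchanged, and $C$ and $D$ are now compact. By compactness, both nerves also stay the same when each $U_i$ is replaced by its open $\varepsilon$-neighborhood, for small $\varepsilon>0$. Now Corollary \ref{cor:convex} applies. The case $C=\emptyset$ includes the collapsibility theorem of \cite{ALS} for compact convex sets with convex union.
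\end{remark}

\begin{remark}
Jeffs and Novik ask in \cite[Section 10]{JN} whether convex union representability implies non-evasiveness. The argument above does not decide this. It removes faces in an order dictated by their least points, whereas non-evasiveness requires removing one vertex at a time.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB} K.~Adiprasito and B.~Benedetti, \emph{Collapsibility of CAT(0) spaces}, Geom. Dedicata \textbf{206} (2020), 181--199.

\bibitem{ABL} K.~Adiprasito, B.~Benedetti, and F.~H.~Lutz, \emph{Extremal examples of collapsible complexes and random discrete Morse theory}, Discrete Comput. Geom. \textbf{57} (2017), 824--853.

\bibitem{AL} D.~Attali and A.~Lieutier, \emph{Geometry-driven collapses for converting a \v{C}ech complex into a triangulation of a nicely triangulable shape}, Discrete Comput. Geom. \textbf{54} (2015), 798--825.

\bibitem{ALS} D.~Attali, A.~Lieutier, and D.~Salinas, \emph{When convexity helps collapsing complexes}, 35th International Symposium on Computational Geometry (SoCG 2019), LIPIcs \textbf{129}, 11:1--11:15.

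\bibitem{BE} U.~Bauer and H.~Edelsbrunner, \emph{The Morse theory of \v{C}ech and Delaunay complexes}, Trans. Amer. Math. Soc. \textbf{369} (2017), 3741--3762.

\bibitem{CFS} A.~Chen, F.~Frick, and A.~Shiu, \emph{Neural codes, decidability, and a new local obstruction to convexity}, SIAM J. Appl. Algebra Geom. \textbf{3} (2019), 44--66.

\bibitem{Forman} R.~Forman, \emph{Morse theory for cell complexes}, Adv. Math. \textbf{134} (1998), 90--145.

\bibitem{JN} R.~A.~Jeffs and I.~Novik, \emph{Convex union representability and convex codes}, Int. Math. Res. Not. IMRN (2021); arXiv:1808.03992.

\bibitem{KSS} J.~Kahn, M.~Saks, and D.~Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica \textbf{4} (1984), 297--306.

\bibitem{Matousek} J.~Matou\v{s}ek, \emph{Lectures on Discrete Geometry}, Graduate Texts in Mathematics 212, Springer, 2002.

\bibitem{Wegner} G.~Wegner, \emph{$d$-collapsing and nerves of families of convex sets}, Arch. Math. (Basel) \textbf{26} (1975), 317--321.

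\end{thebibliography}

\end{document}
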